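\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{notation*}{Notation}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pscal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}

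\title[Transverse instability for the hyperbolic NLS]{On transverse instability at all wave numbers\\ for line solitons of the hyperbolic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
We consider the linearization of the hyperbolic Schr\"odinger equation $i\psi_t+\psi_{xx}-\psi_{yy}+|\psi|^{p-1}\psi=0$ around its line soliton. For $p\geq3$, which includes the cubic model of deep-water waves, we prove that the soliton is spectrally unstable at every transverse wave number $\rho>0$. For $1<p<3$ the same holds outside an explicit finite subset of $(0,1)$. In the cubic case we show that there are exactly four unstable eigenvalues for each $\rho>1$, as predicted by the computations of Deconinck, Pelinovsky and Carter. Proofs of instability were previously available only for long and for very short transverse waves. Our argument transports the number of unstable eigenvalues along an affine family of operators and requires no numerical input.
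\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the stability of one-dimensional solitons of the hyperbolic nonlinear Schr\"odinger equation under perturbations that oscillate in the second space variable. The question is whether some range of transverse wavelengths is stable, and how many growing modes there are otherwise.

Let $p>1$ and consider
\begin{equation}\label{HNLS}
	i\partial_t\psi+\partial_x^2\psi-\partial_y^2\psi+|\psi|^{p-1}\psi=0\,,\qquad (x,y)\in\R^2\,.
\end{equation}
For $p=3$, this equation describes the envelope of a packet of gravity waves on deep water~\cite{Zak}, as well as light pulses in planar waveguides with normal dispersion~\cite{KivPel}. It has the \emph{line soliton} $e^{it}Q(x)$, where
\[
	Q(x)=\Big(\frac{p+1}{2}\Big)^{\frac1{p-1}}\sech^{s}\Big(\frac xs\Big)\,,\qquad s:=\frac{2}{p-1}\,.
\]
The other frequencies are obtained by scaling. Writing $\psi=e^{it}(Q+u+iv)$, linearizing, and taking $(u,v)$ proportional to $e^{\lambda t+i\rho y}$, one finds that $\lambda$ is an eigenvalue of
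\begin{equation}\label{Def_L}
	\cL(\rho):=\begin{pmatrix}0&L_--\rho^2\\-(L_+-\rho^2)&0\end{pmatrix}\,,
\end{equation}
where
\[
	L_-:=-\partial_x^2+1-Q^{p-1}\qquad\text{and}\qquad L_+:=-\partial_x^2+1-pQ^{p-1}\,.
\]
The operator $\cL(\rho)$ acts in $L^2(\R,\Cbb^2)$ with domain $H^2(\R,\Cbb^2)$. We call an eigenvalue \emph{unstable} if its real part is positive, and we always count eigenvalues with their algebraic multiplicities. An eigenfunction is \emph{even} or \emph{odd} if both of its components are. The two corresponding subspaces reduce $\cL(\rho)$.

For the elliptic equation, $\rho^2$ is replaced by $-\rho^2$ in~\eqref{Def_L}. Both entries are then positive for short waves, and the instability has a cut-off. The hyperbolic case is different. The essential spectrum of $\cL(\rho)$ is
\[
	\{\pm i(k^2+1-\rho^2):k\in\R\}\,.
\]
Its gap closes at $\rho=1$. For $\rho>1$ the two branches, which carry energies of opposite signs, overlap. Moreover, $L_\pm-\rho^2$ then have infinitely many negative directions, so that the usual index theorems give no information.

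The cubic problem has a long history. Zakharov and Rubenchik~\cite{ZakRub} found the instability for small $\rho$; see also~\cite{AblSeg}. For $0<\rho<1$, a real unstable eigenvalue is provided by the criterion of Jones~\cite{Jones} and Grillakis~\cite{Gri88}. Early numerical and variational studies, among them~\cite{SafYue,AndBonLis}, led to conflicting conclusions about larger wave numbers; we refer to~\cite{KivPel,DecPelCar} for an account. Deconinck, Pelinovsky and Carter~\cite{DecPelCar} computed the spectrum accurately and saw no cut-off. In their computations there are four unstable eigenvalues for $\rho>1$, and these form two complex conjugate pairs except when $\rho$ is close to $1$. An oscillatory instability was later observed in an optical experiment~\cite{Gor}. Finally, Pelinovsky, Ruvinskaya, Kurkina and Deconinck~\cite{PRKD} proved instability for all sufficiently large $\rho$, by a perturbative argument in which the growth rate is exponentially small. To our knowledge, neither the instability at the intermediate wave numbers nor the number of unstable eigenvalues has been established. We settle both questions.

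\subsection{Main results}
We first state the absence of a cut-off. Let
\[
	X_p:=\Big\{\rho>0\,:\,\rho^2=1-\Big(1-\frac ns\Big)^2\text{ for some integer }1\leq n<s\Big\}\,.
\]
This is a finite subset of $(0,1)$, and it is empty when $p\geq3$.

\begin{theorem}[Instability at all wave numbers]\label{thm_instability}
	Let $p>1$ and $\rho\in(0,+\infty)\setminus X_p$. Then $\cL(\rho)$ has an unstable eigenvalue. In particular, if $p\geq3$, the line soliton is spectrally unstable for every $\rho>0$.
\end{theorem}

For $\rho>1$, this is a consequence of an exact count.

\begin{theorem}[Number of unstable eigenvalues]\label{thm_count}
	Let $p>1$ and $\rho>1$, and let $j\geq0$ be an integer such that $j\leq s\leq j+1$. Then the restriction of $\cL(\rho)$ to the functions of parity $(-1)^j$ has exactly $2\lfloor j/2\rfloor+2$ unstable eigenvalues.

	If $p=1+2/n$ with $n\in\N$, both parities are covered, and $\cL(\rho)$ has exactly $2n+2$ unstable eigenvalues. For $p=3$, there are two even ones and two odd ones.
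\end{theorem}

Our last result distinguishes between monotone and oscillatory growth.

\begin{theorem}[Nature of the instability]\label{thm_nature}\leavevmode
	\begin{enumerate}[label=(\arabic*)]
		\item If $3\leq p\leq5$ and $\rho>1$, the two even unstable eigenvalues are simple, non-real and complex conjugate.
		\item Let $p=3$. If $\rho>1$ is close enough to $1$, the two odd unstable eigenvalues are real and simple, and the smaller one tends to $0$ as $\rho\searrow1$. For large $\rho$ they are non-real.
	\end{enumerate}
\end{theorem}

\begin{remark*}\leavevmode
	\begin{enumerate}[label=\roman*)]
		\item The new part of Theorem~\ref{thm_instability} is the range $\rho\geq1$. For $\rho<1$ it also follows from~\cite{Jones,Gri88}. We include that range because it needs no additional work.
		\item The squares of the elements of $X_p$ are the positive eigenvalues of $L_-$. We do not decide the stability at these wave numbers. Neither do we count the eigenvalues of parity $(-1)^{j+1}$ when $j<s<j+1$.
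		\item The appearance of a real eigenvalue at $\rho=1$ in Theorem~\ref{thm_nature}(2) was described in~\cite{DecPelCar}.
	\end{enumerate}
\end{remark*}

The approach has points in common with the work of Aldunate, Ricaud and Stockmeyer~\cite{ARS} on the gap eigenvalues of a Dirac operator arising in the Soler model. They use a dilation to remove the exponent from the profile, which places their operators on an affine family. The number of eigenvalues is then propagated along that family. New eigenvalues come out of resonances, in a direction fixed by a positive density. We use the same kind of dilation, and count eigenvalues along a non-self-adjoint family, with the unstable half-plane in the role of the gap. The min--max principle of~\cite{ARS} is not available here, and the main new ingredient is a sharp resolvent bound on the continuous spectrum, Proposition~\ref{prop_contraction} below.

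\begin{notation*}
	We write $\N=\{1,2,\dots\}$, $\R_+=(0,+\infty)$ and $\Cbb_+=\{\Im\zeta>0\}$. The symbol $\norm{\cdot}$ stands for the $L^2$-norm or for the operator norm. Scalar products are antilinear in the first entry, and square roots are principal.
\end{notation*}

\section{Outline of the argument \& the rescaled family}\label{sec_strategy}

In this section we introduce the affine family and reduce Theorem~\ref{thm_count} to four propositions, which are proved in Sections~\ref{sec_resolvent}--\ref{sec_propagation}.

\subsection{The affine family}
Set
\[
	S(x):=\sech^2x\qquad\text{and}\qquad h_c:=-\partial_x^2-cS\,.
\]
With the unitary dilation $Uf(x):=s^{1/2}f(sx)$, one has the classical identities (see, e.g.,~\cite{CGNT})
\[
	s^2\,U(L_\pm-\rho^2)U^{-1}=h_{g\pm w}-\mu\,,
\]
where
\begin{equation}\label{Def_parameters}
	w:=s+1\,,\qquad g:=(s+1)^2\,,\qquad \mu:=s^2(\rho^2-1)\,.
\end{equation}
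Thus the profile no longer depends on $p$. For $c>0$ we define $\ell(c)>0$ by $c=\ell(c)(\ell(c)+1)$. Then
\begin{equation}\label{ell_values}
	\ell(g-w)=s\ <\ \ell_*:=\ell(g)\ <\ s+1=\ell(g+w)\,.
\end{equation}

For $0\leq\tau\leq w$, we define
\begin{equation}\label{Def_A}
	A_\tau\equiv A_\tau(\mu):=\begin{pmatrix}h_g-\mu&0\\0&-(h_g-\mu)\end{pmatrix}+\tau\begin{pmatrix}0&-S\\S&0\end{pmatrix}\,.
\end{equation}
In the variables $(a,b)=2^{-1/2}(Uu+iUv,Uu-iUv)$, the operator $is^2\cL(\rho)$ becomes $A_w$. The unstable eigenvalues $\lambda$ of $\cL(\rho)$ therefore correspond to the eigenvalues $\zeta=is^2\lambda$ of $A_w$ in $\Cbb_+$. At the other end of the family, $A_0$ is self-adjoint. The antilinear map $(a,b)\mapsto(\bar b,\bar a)$ anticommutes with $A_\tau$, so that eigenvalues and their multiplicities are symmetric under $\zeta\mapsto-\bar\zeta$.

From now on we fix $\epsilon\in\{0,1\}$ and restrict all operators to the functions of parity $(-1)^\epsilon$. Equivalently, we work in $L^2(\R_+)$ with the boundary condition
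\begin{equation}\label{BC}
	f'(0)=0\quad\text{if }\epsilon=0\,,\qquad f(0)=0\quad\text{if }\epsilon=1\,.
\end{equation}
We denote by $\cN(\tau)$ the number of eigenvalues of $A_\tau$ in $\Cbb_+$.

\begin{definition}\label{def_admissible}
	The parity $\epsilon$ is \emph{admissible} if $j\leq s\leq j+1$ for some integer $j\geq0$ with $j\equiv\epsilon\pmod 2$. Equivalently, $\sin(\pi(s-\epsilon))\geq0$.
\end{definition}

One of the two parities is always admissible. Both are when $s\in\N$, which is precisely when $L_+$ and $L_-$ have threshold resonances.

\subsection{The Birman--Schwinger operator}
For $\Re\kappa>0$ and $-\kappa^2\notin\sigma(h_g)$, let
\[
	R(\kappa):=(h_g+\kappa^2)^{-1}\qquad\text{and}\qquad B(\kappa):=S^{1/2}R(\kappa)S^{1/2}\,.
\]
For $\zeta\in\Cbb_+$, we put
\[
	\kappa_1:=\sqrt{-\mu-\zeta}\qquad\text{and}\qquad\kappa_2:=\sqrt{-\mu+\zeta}\,.
\]
The equation $A_\tau(a,b)=\zeta(a,b)$ reads
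\begin{equation}\label{system}
	(h_g+\kappa_1^2)a=\tau Sb\,,\qquad(h_g+\kappa_2^2)b=\tau Sa\,.
\end{equation}

\begin{lemma}\label{lem_det}
	The spectrum of $A_\tau$ in $\Cbb_+$ consists of isolated eigenvalues. They are the zeros of
	\[
		\Delta_\tau(\zeta):=\det\big(1-\tau^2B(\kappa_1)B(\kappa_2)\big)\,,
	\]
	and the order of a zero is the algebraic multiplicity of the eigenvalue.
\end{lemma}

\begin{proof}
	The operators $SR(\kappa)$ are trace class by~\cite[Theorem~4.5]{Simon}. Hence so is
	\[
		(A_\tau-A_0)(A_0-\zeta)^{-1}=\begin{pmatrix}0&\tau SR(\kappa_2)\\\tau SR(\kappa_1)&0\end{pmatrix}\,.
	\]
	By cyclicity, the determinant of the identity plus this operator is $\Delta_\tau(\zeta)$. It does not vanish for $\Im\zeta>\tau$, because $A_0$ is self-adjoint and $\norm{A_\tau-A_0}\leq\tau$. The claim is now the standard property of perturbation determinants: on the resolvent set of the unperturbed operator, their zeros are the eigenvalues of the perturbed one, with the same multiplicities~\cite[Chapter~IV, \S3]{GohKre}.
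\end{proof}

We will see in Lemma~\ref{lem_jost} that $B$ continues meromorphically across the imaginary axis.

\subsection{Propagation along the family}
Let $\mu>0$. The number $\cN(\tau)$ can change only if an eigenvalue reaches the real axis. There are two ways in which this could happen.

On the segment $[-\mu,\mu]$, both $\kappa_1$ and $\kappa_2$ are imaginary. The two waves carry opposite energies, and the conservation of energy does not exclude a resonance. The following bound does.

\begin{proposition}[Resolvent bound on the continuous spectrum]\label{prop_contraction}
	Let $\epsilon$ be admissible. Then $B$ has no pole on $i\R$, and
	\[
		w\norm{B(ik)}<1\quad\text{for all }k\in\R\setminus\{0\}\,,\qquad w\norm{B(0)}\leq1\,.
	\]
\end{proposition}

For $|\zeta|>\mu$, only one of the two waves propagates, and a resonance is an embedded eigenvalue. In the next statement, $R(-ik)$ is the outgoing resolvent defined in Section~\ref{sec_resolvent}.

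\begin{proposition}[Absence of embedded eigenvalues]\label{prop_embedded}
	Let $0<\tau\leq w$ and $k,\kappa>0$. Let $b\in H^2(\R_+)$ satisfy~\eqref{BC} and set $a:=\tau R(-ik)Sb$. If $(h_g+\kappa^2)b=\tau Sa$, then $a=b=0$.
\end{proposition}

These two results imply that the count is the same along the whole family, apart from its self-adjoint end.

\begin{proposition}[Propagation]\label{prop_propagation}
	Let $\epsilon$ be admissible and $\mu>0$. Then $\cN$ is finite and constant on $(0,w]$.
\end{proposition}

At $\tau=0$, each bound state of $h_g$ gives two embedded eigenvalues of $A_0$. All of them produce eigenvalues in $\Cbb_+$.

\begin{proposition}[Birth of unstable eigenvalues]\label{prop_birth}
	Let $\epsilon$ be admissible, let $j$ be as in Definition~\ref{def_admissible}, and let $\mu>0$. Then $\cN(\tau)=2\lfloor j/2\rfloor+2$ for all sufficiently small $\tau>0$.
\end{proposition}

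\begin{proof}[Proof of Theorem~\ref{thm_count}]
	Since $\rho>1$ means $\mu>0$, Propositions~\ref{prop_propagation} and~\ref{prop_birth} give $\cN(w)=2\lfloor j/2\rfloor+2$. If $s=n\in\N$, we apply this with $j=n-1$ and with $j=n$, and add the results.
\end{proof}

The remaining statements concern real eigenvalues of $\cL(\rho)$. They are proved in Section~\ref{sec_real}.

\section{The resolvent on the continuous spectrum}\label{sec_resolvent}

The aim of this section is to prove Proposition~\ref{prop_contraction}. We first recall the explicit scattering theory of $h_c$. We then express the norm of $B(-ik)$ through the variation of a phase along the family $\{h_c\}_c$.

\subsection{Jost solutions}
For $n\geq0$, let
\[
	\Lambda_n(\kappa):=(\kappa+n)(\kappa+n+1)\,.
\]
The functions $E_m:=\tanh^\epsilon\sech^{\kappa+2m}$, $m\geq0$, satisfy
\begin{equation}\label{ladder}
	-E_m''=-(\kappa+2m)^2E_m+\Lambda_{2m+\epsilon}(\kappa)E_{m+1}\,,\qquad SE_m=E_{m+1}\,.
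\end{equation}
Let $c>0$, $\ell=\ell(c)$ and $\Re\kappa>-1/4$. By~\eqref{ladder} with $\epsilon=0$, the function
\[
	f_c(x):=(2\cosh x)^{-\kappa}\,{}_2F_1\Big(\frac{\kappa-\ell}2,\frac{\kappa+\ell+1}2;1+\kappa;\sech^2x\Big)\,,\qquad x>0\,,
\]
is the solution of $(h_c+\kappa^2)f=0$ that behaves like $e^{-\kappa x}$ at $+\infty$. Let $\varphi_c$ be the solution with $(\varphi_c(0),\varphi_c'(0))=(1-\epsilon,\epsilon)$. It satisfies~\eqref{BC}. The connection formula for ${}_2F_1$ at the point $1$, see~\cite[15.8.4]{DLMF}, gives the Wronskian
\begin{equation}\label{Wronskian}
	W_c(\kappa):=\varphi_c'f_c-\varphi_cf_c'=\frac{2^{1-\epsilon-\kappa}\sqrt\pi\,\Gamma(1+\kappa)}{\Gamma\big(\frac{\kappa+\epsilon-\ell}2\big)\Gamma\big(\frac{\kappa+\epsilon+\ell+1}2\big)}\,.
\end{equation}
Its zeros in $\Re\kappa>-1/4$ are the points of the form $\ell-n$, with $n\geq0$ and $n\equiv\epsilon\pmod2$. The positive ones give the eigenvalues $-(\ell-n)^2$ of $h_c$, which are simple.

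Whenever $W_g(\kappa)\neq0$ and $F\in S^{1/2}L^2(\R_+)$, we define
\[
	R(\kappa)F(x):=\frac1{W_g(\kappa)}\int_0^\infty\varphi_g(\min\{x,x'\})\,f_g(\max\{x,x'\})\,F(x')\di x'\,.
\]
This agrees with the previous definition if $\Re\kappa>0$, and we keep the notation $B=S^{1/2}RS^{1/2}$.

\begin{lemma}\label{lem_jost}\leavevmode
	\begin{enumerate}[label=(\arabic*)]
		\item The function $W_gB$ is holomorphic in $\Re\kappa>-1/4$, with values in the Hilbert--Schmidt operators. The kernel of $B(\kappa)$ is symmetric, and $B(\bar\kappa)=B(\kappa)^*$.
		\item If $\Re\kappa\geq0$ and $|\kappa|>g$, then $\norm{B(\kappa)}\leq(|\kappa|-g)^{-1}$.
		\item Let $k>0$, $\xi\in L^2(\R_+)$ and $a=R(-ik)S^{1/2}\xi$. Then $a$ satisfies~\eqref{BC} and $(h_g-k^2)a=S^{1/2}\xi$. There is $C\in\Cbb$ such that
		\begin{equation}\label{outgoing}
			a=Ce^{ikx}+o(1)\quad\text{and}\quad a'=ikCe^{ikx}+o(1)\qquad\text{as }x\to+\infty\,.
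		\end{equation}
		Moreover, $\Im\pscal{\xi}{B(-ik)\xi}=k|C|^2\geq0$.
		\item If $\epsilon$ is admissible, then $W_g(0)\neq0$ and $h_g$ has exactly $\lfloor j/2\rfloor+1$ negative eigenvalues.
	\end{enumerate}
\end{lemma}

\begin{proof}
	The functions $f_g$ and $\varphi_g$ are holomorphic in $\kappa$. Their Volterra equations give
	\[
		|f_g(x)|\lesssim e^{-x\Re\kappa}\qquad\text{and}\qquad|\varphi_g(x)|\lesssim(1+x)e^{x|\Re\kappa|}\,,
	\]
	locally uniformly in $\kappa$. Since $S^{1/2}\leq2e^{-x}$, the first item follows.

	Let $B_0$ be the analogue of $B$ for $h_0$. The kernel of $(h_0+\kappa^2)^{-1}$ is bounded by $|\kappa|^{-1}$, and $\int_0^\infty S=1$. Hence $\norm{B_0(\kappa)}\leq|\kappa|^{-1}$. The resolvent identity $B=B_0+gB_0B$ yields the second item for $\Re\kappa>0$, and then for $\Re\kappa=0$ by continuity.

	For $\kappa=-ik$, the functions $f_g$, $\varphi_g$ and their derivatives are bounded. This gives~\eqref{outgoing} with $C=W_g^{-1}\int_0^\infty\varphi_gS^{1/2}\xi$. An integration by parts then shows that
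	\[
		\Im\pscal{\xi}{B(-ik)\xi}=-\lim_{x\to+\infty}\Im(\bar a'a)=k|C|^2\,.
	\]

	Finally, $j<\ell_*<j+2$ by~\eqref{ell_values}. Among the integers $n\geq0$ with $n\equiv j\pmod2$, none is equal to $\ell_*$, and those smaller than $\ell_*$ are $\epsilon,\epsilon+2,\dots,j$.
\end{proof}

\subsection{The phase along the family}
Let $k>0$. We abbreviate $W_c=W_c(-ik)$ and $\Lambda_n=\Lambda_n(-ik)$, and note that $W_c\neq0$. The partial fraction expansion of $\Gamma'/\Gamma$, applied to~\eqref{Wronskian}, gives
\[
	\frac{\partial_cW_c}{W_c}=-\sum_{n\equiv\epsilon}\frac1{\Lambda_n-c}\,,\qquad\Lambda_n-c=(n-\ell-ik)(n+\ell+1-ik)\,,
\]
where the sum runs over the integers $n\geq0$ of the parity of $\epsilon$. As $\Im\Lambda_n=-k(2n+1)$, we obtain
\begin{equation}\label{density}
	-\partial_c\arg W_c=\cE(c,k):=\sum_{n\equiv\epsilon}\frac{k(2n+1)}{|\Lambda_n-c|^2}>0\,.
\end{equation}
The positivity of $\cE$ plays here the role that the positivity of the threshold energy density has in~\cite{ARS}. It allows us to control the whole family by its two ends.

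\begin{lemma}\label{lem_phase}
	If $\epsilon$ is admissible, then
	\[
		\Theta(k):=\int_{g-w}^{g+w}\cE(c,k)\di c<\frac\pi2\,,\qquad\forall\,k>0\,.
	\]
\end{lemma}

\begin{proof}
	Let $\alpha=(\epsilon-s-ik)/2$ and $z=(s+1-ik)/2$. By~\eqref{ell_values} and~\eqref{Wronskian},
	\[
		\frac{W_{g+w}}{W_{g-w}}=\frac{\Gamma(\alpha)}{\Gamma(\alpha-\frac12)}\,\frac{\Gamma(z+\frac\epsilon2)}{\Gamma(z+\frac{\epsilon+1}2)}\,.
	\]
	Since $1-\alpha=\bar z+\frac{1-\epsilon}2$, the reflection formula gives
	\[
		\frac{\Gamma(\alpha)}{\Gamma(\alpha-\frac12)}=-\cot(\pi\alpha)\,\frac{\Gamma(\bar z+1-\frac\epsilon2)}{\Gamma(\bar z+\frac{1-\epsilon}2)}\,.
	\]
	Using $\Gamma(z+1)=z\Gamma(z)$, we find for both values of $\epsilon$ that
	\[
		\frac{W_{g+w}}{W_{g-w}}=-\bar z\cot(\pi\alpha)\,\bigg|\frac{\Gamma(z+\frac\epsilon2)}{\Gamma(z+\frac{\epsilon+1}2)}\bigg|^2\,.
	\]
	Furthermore,
	\[
		-\cot(\pi\alpha)=\frac{\sin(\pi(s-\epsilon))-i\sinh(\pi k)}{\cosh(\pi k)-\cos(\pi(s-\epsilon))}\,.
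	\]
	The real part of $W_{g+w}/W_{g-w}$ is therefore a positive multiple of
	\[
		(s+1)\sin(\pi(s-\epsilon))+k\sinh(\pi k)\,,
	\]
	which is positive because $\epsilon$ is admissible. In view of~\eqref{density}, this means that $\cos\Theta(k)>0$ for every $k>0$.

	The $n$-th term of $\cE$ is at most $|\Lambda_n-c|^{-1}$. For each $k_0>0$, this is $O((n+1)^{-2})$ uniformly in $k\geq k_0$ and $|c-g|\leq w$. By dominated convergence, $\Theta$ is continuous and tends to $0$ as $k\to+\infty$. Since it never takes the value $\pi/2$, the lemma follows.
\end{proof}

\subsection{Conclusion of the proof}
We use the fact that the norm of a compact complex symmetric operator solves an antilinear eigenvalue problem. This goes back to Takagi, and was applied to resolvents of Schr\"odinger operators in~\cite{ProGarPut}.

\begin{proof}[Proof of Proposition~\ref{prop_contraction}]
	The absence of poles follows from~\eqref{Wronskian} and Lemma~\ref{lem_jost}(4). By continuity and since $B(ik)=B(-ik)^*$, it suffices to prove that $w\norm{B}<1$ for $B=B(-ik)$ and $k>0$. Suppose on the contrary that $\norm{B}=1/\gamma$ with $0<\gamma\leq w$.

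	Let $T\xi:=\gamma\overline{B\xi}$. As $B$ has a symmetric kernel, $T^2=\gamma^2B^*B$. By compactness, there is $\xi_0\neq0$ with $T^2\xi_0=\xi_0$. We take $\xi=\xi_0+T\xi_0$ if this vector is non-zero, and $\xi=i\xi_0$ otherwise. In both cases $\xi\neq0$ and $T\xi=\xi$.

	The function $a:=R(-ik)S^{1/2}\xi$ then satisfies $\xi=\gamma S^{1/2}\bar a$. Hence $a\neq0$ and
	\[
		(h_g-k^2)a=\gamma S\bar a\,.
	\]
	Taking real and imaginary parts, we obtain
	\[
		(h_{g+\gamma}-k^2)\Re a=0\qquad\text{and}\qquad(h_{g-\gamma}-k^2)\Im a=0\,.
	\]
	Both parts satisfy~\eqref{BC}. Therefore $a=r_+\varphi_{g+\gamma}+ir_-\varphi_{g-\gamma}$ with $(r_+,r_-)\in\R^2\setminus\{0\}$.

	Letting $x\to+\infty$ in the definition of the Wronskian shows that $e^{ikx}(\varphi_c'-ik\varphi_c)\to W_c$. On the other hand, $a'-ika\to0$ by~\eqref{outgoing}. Thus
	\[
		r_+W_{g+\gamma}+ir_-W_{g-\gamma}=0\,,
	\]
	and $W_{g+\gamma}/W_{g-\gamma}$ is purely imaginary. However, by~\eqref{density} and Lemma~\ref{lem_phase}, an argument of this quotient is
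	\[
		-\int_{g-\gamma}^{g+\gamma}\cE(c,k)\di c\in[-\Theta(k),0)\subset\Big(-\frac\pi2,0\Big)\,.
	\]
	This is a contradiction.
\end{proof}

\section{Absence of embedded eigenvalues}\label{sec_embedded}

We now prove Proposition~\ref{prop_embedded}. For $\cL(0)$, embedded eigenvalues were excluded by Perelman~\cite{Perelman} and by Krieger and Schlag~\cite{KriSch} for critical and supercritical powers, and recently by Kim~\cite{Kim} for all powers. Here we need the whole family~\eqref{Def_A}. As in~\cite{Perelman,KriSch}, we rely on the explicit form of the potential. We show that an eigenfunction would be given by a terminating power series in $S$, and that the series never terminates.

\begin{proof}[Proof of Proposition~\ref{prop_embedded}]
	The pair $(a,b)$ satisfies~\eqref{BC} and
	\begin{equation}\label{embedded_system}
		\left\{
		\begin{aligned}
			-a''-k^2a&=S(ga+\tau b)\,,\\
			-b''+\kappa^2b&=S(\tau a+gb)\,.
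		\end{aligned}
		\right.
	\end{equation}

	\smallskip
	\emph{Step 1: Decay.}
	By~\eqref{embedded_system}, the flux $\Im(\bar aa'+\bar bb')$ is constant. It vanishes at $x=0$, and it tends to $k|C|^2$ at infinity, with $C$ as in~\eqref{outgoing}. Hence $C=0$, and $(a,a',b,b')\to0$ at infinity.

	Written as a first-order system, \eqref{embedded_system} is an integrable perturbation of a constant system with the distinct eigenvalues $\pm ik$ and $\pm\kappa$. By Levinson's theorem~\cite[Chapter~3, Theorem~8.1]{CodLev}, it has a basis of solutions asymptotic to those of the constant system. The solutions that tend to zero thus form a one-dimensional space. It remains to construct one of them and to show that it violates~\eqref{BC}.

	\smallskip
	\emph{Step 2: The decaying solution.}
	Let $\nu_m=\kappa+2m$ and $d_m=\Lambda_{2m+\epsilon}(\kappa)-g$. We define $Y_m=(a_m,b_m)\in\R^2$ by $Y_0=(0,1)$ and
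	\begin{equation}\label{recurrence}
		\begin{pmatrix}(\nu_{m+1}^2+k^2)\,a_{m+1}\\(\nu_{m+1}^2-\kappa^2)\,b_{m+1}\end{pmatrix}=M_mY_m\,,\qquad M_m:=\begin{pmatrix}d_m&-\tau\\-\tau&d_m\end{pmatrix}\,.
	\end{equation}
	The matrix that maps $Y_m$ to $Y_{m+1}$ tends to the identity as $m\to\infty$. Hence $Y(z):=\sum_mY_mz^m$ converges for $|z|<1$. By~\eqref{ladder}, the function
	\begin{equation}\label{series_solution}
		\sum_{m\geq0}Y_mE_m(x)=\tanh^\epsilon(x)\sech^\kappa(x)\,Y(\sech^2x)
	\end{equation}
	solves~\eqref{embedded_system} on $\R_+$. It is non-zero, and it tends to zero at infinity together with its derivative.

	\smallskip
	\emph{Step 3: The series does not terminate.}
	If $\det M_m=d_m^2-\tau^2\leq0$, then $\Lambda_{2m+\epsilon}(\kappa)\in[g-w,g+w]$, that is, $\kappa+2m+\epsilon\in[s,s+1]$. This happens for at most one index $m_*$. If there is no such index, all the matrices $M_m$ are invertible, and $Y_m\neq0$ for all $m$.

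	Otherwise, we claim that $|a_m|<|b_m|$ for $m\leq m_*$. This is true for $m=0$. If it holds for some $m<m_*$, then $(\tilde a,\tilde b):=M_mY_m$ satisfies
	\[
		\tilde b^2-\tilde a^2=(\det M_m)(b_m^2-a_m^2)>0\,.
	\]
	Since $0<\nu_{m+1}^2-\kappa^2<\nu_{m+1}^2+k^2$, the inequality for $m+1$ follows from~\eqref{recurrence}. Now, because $\tau>0$, the kernel of $M_{m_*}$ contains only multiples of $(1,1)$ or of $(1,-1)$. Hence $Y_{m_*+1}\neq0$. The later matrices are invertible, so again $Y_m\neq0$ for all $m$.

	In both cases $|Y_{m+1}|/|Y_m|\to1$, and the radius of convergence of $Y$ is exactly $1$.

	\smallskip
	\emph{Step 4: The boundary condition.}
	In terms of $z\partial_z$, the recurrence~\eqref{recurrence} is a second-order linear system for $Y$ with polynomial coefficients and leading coefficient $4z^2(1-z)$. Thus $Y$ continues analytically through every point of the unit circle other than $z=1$.

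	Suppose that~\eqref{series_solution} satisfies~\eqref{BC}. It then extends to a solution on $\R$ of parity $(-1)^\epsilon$, which is holomorphic near $x=0$. After division by $\tanh^\epsilon\sech^\kappa$, it becomes an even holomorphic function of $x$, and hence a holomorphic function of $\tanh^2x=1-z$. So $Y$ also continues through $z=1$, and its radius of convergence exceeds $1$. This contradicts Step~3.
\end{proof}

\section{Birth and propagation of unstable eigenvalues}\label{sec_propagation}

This section contains the proofs of Propositions~\ref{prop_propagation} and~\ref{prop_birth}. Throughout, $\epsilon$ is admissible and $\mu>0$. The functions $\kappa_1$ and $\kappa_2$ extend continuously to $\overline{\Cbb_+}$, with
\begin{equation}\label{boundary_values}
	(\kappa_1,\kappa_2)=
	\begin{cases}
		\big(-i\sqrt{\mu+\zeta},\,i\sqrt{\mu-\zeta}\big)&\text{if }-\mu\leq\zeta\leq\mu\,,\\[2pt]
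		\big(-i\sqrt{\mu+\zeta},\,\sqrt{\zeta-\mu}\big)&\text{if }\zeta>\mu\,.
	\end{cases}
\end{equation}
By Lemma~\ref{lem_det}, every eigenvalue $\zeta\in\Cbb_+$ of $A_\tau$ satisfies
\begin{equation}\label{BS_necessary}
	\tau^2\norm{B(\kappa_1)}\,\norm{B(\kappa_2)}\geq1\,.
\end{equation}
Together with Lemma~\ref{lem_jost}(2), this shows that these eigenvalues are bounded, uniformly in $\tau\in[0,w]$.

\subsection{Propagation}

\begin{proof}[Proof of Proposition~\ref{prop_propagation}]
	Let $\tau_0\in(0,w)$. We claim that, for $\tau\in[\tau_0,w]$, the eigenvalues of $A_\tau$ in $\Cbb_+$ stay in a fixed compact subset of $\Cbb_+$. Since $\Delta_\tau(\zeta)$ is jointly continuous, the proposition then follows from Lemma~\ref{lem_det} and the argument principle.

	If the claim fails, there are $\tau_m\to\tau\in[\tau_0,w]$ and eigenvalues $\zeta_m\in\Cbb_+$ of $A_{\tau_m}$ that converge to some $\zeta\in\R$. By symmetry we may assume $\zeta\geq0$.

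	Suppose first that $\zeta\leq\mu$. By~\eqref{boundary_values}, the limiting values of $\kappa_1$ and $\kappa_2$ are imaginary, and $\kappa_1\neq0$. Proposition~\ref{prop_contraction} gives $\tau^2\norm{B(\kappa_1)}\norm{B(\kappa_2)}<1$ at $\zeta$. By continuity, this contradicts~\eqref{BS_necessary} for large $m$.

	Suppose now that $\zeta>\mu$, and let $k=\sqrt{\mu+\zeta}$ and $\kappa=\sqrt{\zeta-\mu}$. We choose eigenfunctions $(a^m,b^m)$ with
	\[
		\norm{S^{1/2}a^m}^2+\norm{S^{1/2}b^m}^2=1\,.
	\]
	The second equation in~\eqref{system} reads
	\[
		(-\partial_x^2+\zeta_m-\mu)b^m=gSb^m+\tau_mSa^m\,.
	\]
	Its right-hand side is bounded in $L^2$, and $\zeta_m-\mu\to\kappa^2>0$. Hence $b^m$ is bounded in $H^2$. Along a subsequence, $b^m\rightharpoonup b$ in $H^2$ and $S^{1/2}b^m\to S^{1/2}b$ in $L^2$. By the first equation in~\eqref{system} and Lemma~\ref{lem_jost}(1),
	\[
		S^{1/2}a^m=\tau_mB(\kappa_1(\zeta_m))S^{1/2}b^m\longrightarrow S^{1/2}a\quad\text{in }L^2\,,\qquad a:=\tau R(-ik)Sb\,.
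	\]
	The pair $(a,b)$ is non-zero, $b$ satisfies~\eqref{BC}, and $(h_g+\kappa^2)b=\tau Sa$. This contradicts Proposition~\ref{prop_embedded}.
\end{proof}

\subsection{Birth from the embedded eigenvalues}
The instability of an embedded eigenvalue of negative energy is a known mechanism, usually obtained from the Fermi golden rule; see~\cite{Gri90,CucPelVou}. It is also the mechanism used in~\cite{PRKD}. Thanks to Proposition~\ref{prop_embedded}, we only need a non-strict sign.

\begin{proof}[Proof of Proposition~\ref{prop_birth}]
	Let $-\beta_n^2$, $1\leq n\leq J$, be the negative eigenvalues of $h_g$, with real normalized eigenfunctions $e_n$. By Lemma~\ref{lem_jost}(4), $J=\lfloor j/2\rfloor+1$. Set $\zeta_n:=\mu+\beta_n^2$.

	By Lemma~\ref{lem_jost}, the product $\norm{B(\kappa_1)}\norm{B(\kappa_2)}$ is bounded on $\overline{\Cbb_+}$ outside any neighborhood of the points $\pm\zeta_n$. By~\eqref{BS_necessary}, for small $\tau$ all the eigenvalues in $\Cbb_+$ lie in that neighborhood. By symmetry, it remains to show that exactly one of them lies near each $\zeta_n$.

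	Fix $n$, and let $D$ be a small closed disc centered at $\zeta_n$. The function $B_1(\zeta):=B(-i\sqrt{\mu+\zeta})$ is holomorphic near $D$ and equals $B(\kappa_1)$ in $D\cap\Cbb_+$. Let $P$ be the orthogonal projection onto $e_n$, and put
	\[
		\tilde R(\zeta):=(h_g-\mu+\zeta)^{-1}(1-P)\,,\qquad\tilde B:=S^{1/2}\tilde RS^{1/2}\,,\qquad\eta:=S^{1/2}e_n\,.
	\]
	These operators are holomorphic near $D$ and self-adjoint for real $\zeta$, and
	\[
		B(\kappa_2)=\frac{\pscal{\eta}{\cdot}\,\eta}{\zeta-\zeta_n}+\tilde B(\zeta)\,.
	\]
	For small $\tau$, the operator $1-\tau^2B_1\tilde B$ is invertible on $D$. We define
	\[
		\chi:=(1-\tau^2B_1\tilde B)^{-1}B_1\eta\qquad\text{and}\qquad G_\tau(\zeta):=\pscal{\eta}{\chi}\,.
	\]
	The formula for the determinant of a rank-one perturbation gives
	\[
		\Delta_\tau(\zeta)=\det(1-\tau^2B_1\tilde B)\,\frac{\zeta-\zeta_n-\tau^2G_\tau(\zeta)}{\zeta-\zeta_n}\qquad\text{in }D\cap\Cbb_+\,.
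	\]
	The functions $G_\tau$ and $G_\tau'$ are bounded on $D$, uniformly for small $\tau$. By Rouch\'e's theorem, the equation
	\begin{equation}\label{fixed_point}
		\zeta-\zeta_n=\tau^2G_\tau(\zeta)
	\end{equation}
	has exactly one solution $\hat\zeta$ in $D$, and it is simple. We must show that $\Im\hat\zeta>0$.

	Let $\xi:=\eta+\tau^2\tilde B\chi$, so that $\chi=B_1\xi$. For real $\zeta\in D$, Lemma~\ref{lem_jost}(3) yields
	\[
		\Im G_\tau(\zeta)=\Im\big(\pscal{\xi}{B_1\xi}-\tau^2\pscal{\tilde B\chi}{\chi}\big)=\Im\pscal{\xi}{B_1\xi}\geq0\,.
	\]
	Comparing $G_\tau(\hat\zeta)$ with $G_\tau(\Re\hat\zeta)$ in~\eqref{fixed_point}, we find
	\[
		\Im\hat\zeta\geq-\tau^2\sup_D|G_\tau'|\;|\Im\hat\zeta|\,.
	\]
	Hence $\Im\hat\zeta\geq0$ for small $\tau$.

	Suppose that $\hat\zeta$ is real. Let $k=(\mu+\hat\zeta)^{1/2}$ and, evaluating everything at $\hat\zeta$, set
	\[
		a:=\tau R(-ik)S^{1/2}\xi\qquad\text{and}\qquad b:=e_n+\tau\tilde RSa\,.
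	\]
	Then $S^{1/2}a=\tau\chi$ and $S^{1/2}b=\xi$, so that $a=\tau R(-ik)Sb$. Moreover, $b$ is in the domain of $h_g$, and by~\eqref{fixed_point}
	\[
		(h_g-\mu+\hat\zeta)b=\tau Sa+\big(\hat\zeta-\zeta_n-\tau^2G_\tau(\hat\zeta)\big)e_n=\tau Sa\,.
	\]
	Since $\pscal{e_n}{b}=1$, this contradicts Proposition~\ref{prop_embedded}. Therefore $\hat\zeta\in\Cbb_+$, and $\cN(\tau)=2J$.
\end{proof}

\section{Real unstable eigenvalues}\label{sec_real}

We finally complete the proof of Theorem~\ref{thm_instability} and prove Theorem~\ref{thm_nature}. The positive eigenvalues of $\cL(\rho)$ correspond to $\zeta=i\omega$ with $\omega>0$. For such $\zeta$ we write
\[
	\kappa(\mu,\omega):=\sqrt{-\mu+i\omega}=\kappa_2=\overline{\kappa_1}\,.
\]
The function $\norm{B(\kappa(\mu,\omega))}$ is continuous on $\R\times\R_+$. By Lemma~\ref{lem_jost}(2), it tends to $0$ as $\omega\to+\infty$.

\begin{lemma}\label{lem_real}
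	Let $\epsilon\in\{0,1\}$, $\mu\in\R$, $\omega>0$ and $\kappa=\kappa(\mu,\omega)$.
	\begin{enumerate}[label=(\arabic*)]
		\item If $\tau\norm{B(\kappa)}=1$, then $i\omega$ is an eigenvalue of $A_\tau(\mu)$. If $\tau\norm{B(\kappa)}<1$, it is not.
		\item For every $n\geq0$ with $n\equiv\epsilon\pmod2$, we have $|\Lambda_n(\kappa)-g|\,\norm{B(\kappa)}\geq1$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	The first item follows from Lemma~\ref{lem_det}, because $B(\kappa_1)B(\kappa_2)=B(\kappa)^*B(\kappa)$.

	For the second, define $q_0=1$ and
	\[
		4(m+1)(m+1+\kappa)\,q_{m+1}=\big(\Lambda_{2m+\epsilon}(\kappa)-\Lambda_n(\kappa)\big)q_m\,.
	\]
	This sequence terminates. By~\eqref{ladder}, $q:=\sum_mq_mE_m$ is a non-zero element of the domain of $h_g$ such that
	\[
		(h_g+\kappa^2)q=(\Lambda_n(\kappa)-g)Sq\,.
	\]
	Hence $S^{1/2}q=(\Lambda_n(\kappa)-g)B(\kappa)S^{1/2}q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_instability}]
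	For $\rho>1$, the result is contained in Theorem~\ref{thm_count}. Let $0<\rho\leq1$ with $\rho\notin X_p$, and set $\kappa_0:=\sqrt{-\mu}=s\sqrt{1-\rho^2}\in[0,s)$. We claim that there is $n\geq0$ such that
	\begin{equation}\label{small_omega}
		|\Lambda_n(\kappa(\mu,\omega))-g|<w\qquad\text{for all sufficiently small }\omega>0\,.
	\end{equation}
	If $s-\kappa_0\notin\Z$, we choose $n$ with $s<\kappa_0+n<s+1$. Then $|\Lambda_n(\kappa_0)-g|<w$, and~\eqref{small_omega} holds by continuity. If $s-\kappa_0\in\Z$, then $\kappa_0=0$ because $\rho\notin X_p$, and we choose $n=s$. In this case $\kappa=e^{i\pi/4}\sqrt\omega$ and
	\[
		|\Lambda_s(\kappa)-g|^2=|-w+(2s+1)\kappa+\kappa^2|^2=w^2-\sqrt2\,w(2s+1)\sqrt\omega+O(\omega)\,,
	\]
	which again gives~\eqref{small_omega}.

	We take $\epsilon\equiv n\pmod2$. By Lemma~\ref{lem_real}(2), $w\norm{B(\kappa(\mu,\omega))}>1$ for small $\omega$. This quantity therefore equals $1$ at some $\omega>0$. By Lemma~\ref{lem_real}(1), $\omega/s^2$ is an eigenvalue of $\cL(\rho)$.
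\end{proof}

For the first part of Theorem~\ref{thm_nature}, we begin with $\mu=0$. There, one splitting of the Hilbert space separates the signs of all the operators $h_c$ with $|c-g|\leq w$. This is the analogue of the gap condition used in~\cite{ARS}.

\begin{lemma}\label{lem_splitting}
	Let $1/2\leq s\leq1$ and $\epsilon=0$. Then $w\norm{B(\kappa(0,\omega))}<1$ for all $\omega>0$.
\end{lemma}

\begin{proof}
	Otherwise, by Lemma~\ref{lem_real}(1), $i\omega$ is an eigenvalue of $A_\tau(0)$ for some $\tau\in(0,w]$. Writing $(a,b)=(u+iv,u-iv)$, we obtain a non-zero solution of
	\begin{equation}\label{uv_system}
		h_{g+\tau}u=-\omega v\,,\qquad h_{g-\tau}v=\omega u\,,
	\end{equation}
	which we may take real.

	Let $e:=\sech^{s+1}$. It is an eigenfunction of $h_{g+w}$ with eigenvalue $-(s+1)^2$. Since $s+1\leq2$, this is the only negative eigenvalue in the even sector. Zero is not an eigenvalue, as the non-trivial solutions of $h_{g+w}f=0$ do not decay. Hence the quadratic form of $h_{g+w}$ is positive on $\{e\}^\perp\setminus\{0\}$. At the other end of the family, $\pscal{e}{Se}=\frac{2s+2}{2s+3}\norm{e}^2$ gives
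	\[
		\pscal{e}{h_{g-w}e}=-(s+1)^2\norm{e}^2+2w\pscal{e}{Se}=(s+1)^2\,\frac{1-2s}{2s+3}\,\norm{e}^2\leq0\,.
	\]
	The family $h_c$ is decreasing in $c$. So, for $|c-g|\leq w$, its form is positive on $\{e\}^\perp\setminus\{0\}$ and non-positive on $e$, and it is negative on $e$ if $c>g-w$.

	Write $u=u_++u_-$ and $v=v_++v_-$ with $u_+,v_+\perp e$ and $u_-,v_-\in\R e$. We multiply the equations in~\eqref{uv_system} by $u_+-u_-$ and $v_+-v_-$, respectively, and add. The right-hand sides cancel, and
	\[
		\pscal{u_+}{h_{g+\tau}u_+}-\pscal{u_-}{h_{g+\tau}u_-}+\pscal{v_+}{h_{g-\tau}v_+}-\pscal{v_-}{h_{g-\tau}v_-}=0\,.
	\]
	With their signs, all four terms are non-negative, so they all vanish. The first two give $u=0$. Then $v=0$ by~\eqref{uv_system}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_nature}]
	(1) Here $1/2\leq s\leq1$, and $\epsilon=0$ is admissible. The function $B$ is holomorphic near the closed sector
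	\[
		\Sigma:=\{re^{i\theta}:r\geq0\,,\ \pi/4\leq\theta\leq\pi/2\}
	\]
	and tends to $0$ at infinity in $\Sigma$. By Proposition~\ref{prop_contraction} and Lemma~\ref{lem_splitting}, $w\norm{B}\leq1$ on $\partial\Sigma$. We apply the maximum principle to $w\pscal{\xi'}{B(\cdot)\xi}$ for unit vectors $\xi$ and $\xi'$. Since the norm of a compact operator is attained, we obtain $w\norm{B}<1$ in the interior of $\Sigma$.

	This interior contains $\kappa(\mu,\omega)$ for all $\mu,\omega>0$. By Lemma~\ref{lem_real}(1), $\cL(\rho)$ has no positive even eigenvalue when $\rho>1$. As $\cL(\rho)$ has real coefficients, the two eigenvalues given by Theorem~\ref{thm_count} are distinct and complex conjugate.

	\smallskip
	(2) Here $s=1$, and $\epsilon=1$ is admissible. By~\eqref{small_omega} with $n=1$ and Lemma~\ref{lem_real}(2), we have $w\norm{B(\kappa(0,\omega_0))}>1$ for every sufficiently small $\omega_0>0$. Fix such an $\omega_0$. The inequality persists for $\kappa(\mu,\omega_0)$ if $\mu>0$ is small.

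	For such $\mu$, the function $\omega\mapsto w\norm{B(\kappa(\mu,\omega))}$ tends to $w\norm{B(i\sqrt\mu)}<1$ as $\omega\searrow0$, by Proposition~\ref{prop_contraction}, and to $0$ as $\omega\to+\infty$. It thus takes the value $1$ in $(0,\omega_0)$ and in $(\omega_0,+\infty)$. This gives two distinct positive eigenvalues. By Theorem~\ref{thm_count}, they are simple and there is no other odd unstable eigenvalue. Since $\omega_0$ can be taken arbitrarily small, the smaller one tends to $0$ as $\rho\searrow1$.

	Finally, if $\sqrt\mu>g+w$, then $|\kappa(\mu,\omega)|>g+w$ for all $\omega>0$. Lemmas~\ref{lem_jost}(2) and~\ref{lem_real}(1) then exclude positive eigenvalues.
\end{proof}

\end{document}
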